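# Initiality for Typed Syntax with Reductions: a Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Ahrens' initiality theorem for simply-typed languages with variable binding and reduction rules. The theorem says that the models of a 2-signature with classic inequations, over varying sets of sorts, form a category with an initial object.

Earlier proofs construct a monad of terms, prove it initial, and then equip it with a preorder. We take instead the part of the *product of all models* that is generated by the variables and the term constructors. Substitution, its laws and the preorder are inherited from the product, and the initial morphisms are the projections. No initiality result for syntax with binding is assumed. A separate argument identifies this object with the freely generated terms, ordered by the generated reduction relation.

## 1 Introduction

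In this note we reprove the main theorem of Ahrens' thesis [Ahr12a, Sect. 5.4]. There, a language is described by a *2-signature* $((S,\Sigma),A)$, whose components give its sorts, its term constructors and its reduction rules. The theorem characterizes the language as the initial model of this 2-signature.

### 1.1 Motivation: Translations as Projections

The guiding example of the thesis is a translation from PCF to the untyped lambda calculus. Once the lambda calculus has been made into a model of the 2-signature of PCF, initiality provides a translation that respects typing, substitution and reduction.

A term of PCF has such a translation in *every* model. We use this as a definition and regard a term as the family of all its translations. To substitute into such a family, we substitute in each coordinate. To translate it, we read off one coordinate. The laws of substitution then hold because they hold in every model.

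### 1.2 Contributions

The proof in [Ahr12a], including the results on which it rests, has four layers:

1. Terms, renaming and substitution are defined recursively, and the monad laws are established by a series of inductions.
2. The map to a model is defined recursively and shown to commute with renaming, with lifting under binders and with substitution. It is then shown to be unique.
3. An adjunction transfers the result from monads on families of sets to relative monads with values in preorders.
4. A preorder is put on the terms. Substitution and the constructors are shown to be monotone for it, and the inequations are verified.

Our proof of Thm. 5.1 retains only the uniqueness argument and the verification of the inequations. The rest is replaced by a coordinatewise definition, a size estimate, and one short induction showing that a family of subsets is closed under substitution.

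The statement is unchanged. Contexts may be infinite, arities may have any degree, the set of sorts varies with the model, and the domain of an inequation is arbitrary. In Prop. 5.3 we also recover the explicit description of the initial model.

### 1.3 Synopsis

Sects. 2 to 4 state the definitions of the thesis in terms of elements. Sect. 5 proves the theorem and describes the initial model. Sect. 6 concludes.

### 1.4 Related Work

**Variable binding.** Initiality for syntax with substitution goes back to Fiore, Plotkin and Turi [FPT99]. Hirschowitz and Maggesi [HM07] formulate it with modules over monads. Zsidó [Zsi10] adds simple types, and Ahrens [Ahr12b] lets the sorts vary.

A categorical alternative to layers 1 and 2 builds on work of Matthes and Uustalu [MU04]; Lamiaux and Ahrens [LA25] give a complete account. It obtains substitution on an initial algebra from strengths, $\omega$-cocontinuity and a generalized iteration scheme. Ahrens, Lafont and Lamiaux [ALL25] treat the change of sorts by a Grothendieck construction. These results concern pure syntax, so layers 3 and 4 would still have to be added. We need none of these tools.

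**Incorporating semantics.** The closest work is the journal account [Ahr19] of the theorem. Like the thesis, it starts from [Ahr12b], passes through an adjunction, and then adds reductions. The treatments of equations in [AHLM19] and of graphs of reductions in [AHLM20] also start from an initial model of the underlying syntax.

**Origin of the method.** Constructing a free algebra inside a product of algebras is Birkhoff's idea [Bir35]. It also underlies Freyd's initial object theorem [ML98, V.6] and impredicative encodings of inductive types [AFS18]. Ahrens already defines his *preorder* by quantifying over all models, and Lemma 4.4 isolates his argument that the inequations hold. Running one traversal first for renamings and then for substitutions is a device of McBride [McB05]. Prop. 5.3 adapts Lambek's lemma [Lam68], of which a version for models of signatures appears in [AHLM21].

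Our contribution is to apply Birkhoff's construction to the whole structure at once, so that the initiality theorem for pure syntax is no longer a prerequisite.

## 2 1-Signatures

As in [ML98], we fix a universe and call its elements *small* sets; see also Rem. 5.2. Signatures, sets of sorts and contexts are small.

**Definition 2.1 (Algebraic Signature).** An *algebraic signature* $S$ is a family of operation symbols, each with a finite number of arguments. An *$S$-algebra* is a set with corresponding operations. We write $S(n)$ for the set of first-order $S$-terms in the variables $1,\dots,n$, and $\hat S:=S(0)$.

Evaluation is the unique homomorphism from $\hat S$ to any $S$-algebra.

**Definition 2.2 (Shape, Typed Signature).** A *shape* over a set $T$ is a finite, possibly empty, list
$$V=[(u_1,s_1),\dots,(u_r,s_r)],$$
where $s_i\in T$ and each $u_i$ is a finite list of elements of $T$. A *classic arity of degree $n$*, written $V\to s$, consists of a shape $V$ over $S(n)$ and an element $s\in S(n)$. A *typed signature*, or *1-signature*, $(S,\Sigma)$ consists of an algebraic signature $S$ and a family $(\Sigma_j)_{j\in J}$ of classic arities of arbitrary degrees.

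The entry $(u_i,s_i)$ describes an argument of sort $s_i$ in which variables of sorts $u_i$ are bound.

**Definition 2.3 (Constructor).** A *constructor* over an $S$-algebra $T$ is a pair $c=(j,\mathbf t)$ with $j\in J$ and $\mathbf t\in T^n$, where $n$ is the degree of $\Sigma_j$. We write $c:V\to s$ for the shape and sort over $T$ obtained by evaluating $\Sigma_j$ at $\mathbf t$. A homomorphism $g:T\to T'$ sends $c$ to $gc:=(j,g\mathbf t):gV\to gs$.

**Example 2.4 (Simply-Typed Lambda Calculus).** Let $S$ have one constant and one binary symbol $\Rightarrow$. The term signature has two arities of degree 2:
$$\mathrm{abs}:[([1],2)]\to(1\Rightarrow2),\qquad \mathrm{app}:[([\,],1\Rightarrow2),([\,],1)]\to 2 .$$

From now on we fix a typed signature $(S,\Sigma)$.

## 3 Representations of 1-Signatures

**Definition 3.1 (Context).** A *context* over $T$ is a small set $X$ with a map $X\to T$. We write $X_t$ for the set of its variables of sort $t$. For a list $u$ of length $l$, the context $X+u$ is $X\sqcup\{1,\dots,l\}$, with the new variables sorted according to $u$. For $g:T\to T'$, the context $gX$ has the same variables as $X$, with $g$ applied to their sorts.

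In particular, $g(X+u)=gX+gu$.

**Definition 3.2 (Relative Monad).** A *relative monad* $R$ over $T$ consists of

- a small preordered set $R(X)_t$ for each context $X$ and each $t\in T$;
- an element $\eta(x)\in R(X)_t$ for each $x\in X_t$;
- monotone maps $R(X)_t\to R(Y)_t$, written $a\mapsto a[f]$, for each *substitution* $f:X\to R(Y)$, that is, each family of maps $X_t\to R(Y)_t$.

With the notation $(f;h)(x):=f(x)[h]$, we require
$$\eta(x)[f]=f(x),\qquad a[\eta]=a,\qquad a[f][h]=a[f;h].\tag{M}$$

**Definition 3.3 (Renaming, Lift).** A *renaming* is a substitution of the form $\eta\rho$, where $\rho:X\to Y$ is a sort-preserving map. The *lift* $f^u:X+u\to R(Y+u)$ of a substitution $f:X\to R(Y)$ is given by
$$f^u(x):=f(x)[\eta\iota]\quad(x\in X),\qquad f^u(z):=\eta(z)\quad(z\text{ new}),\tag{L}$$
where $\iota:Y\to Y+u$ is the inclusion. For a shape $V$ over $T$ we put
$$R^V(X):=\prod_{i=1}^r R(X+u_i)_{s_i},$$
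ordered componentwise. For $\mathbf a\in R^V(X)$ we put $\mathbf a[f]:=(a_i[f^{u_i}])_i$.

By the first law of (M), a lift of a renaming is a renaming.

**Definition 3.4 (Representation).** A *representation* $R$ of $(S,\Sigma)$ consists of an $S$-algebra $T_R$, a relative monad $R$ over $T_R$, and monotone maps $c^R:R^V(X)\to R(X)_s$ for all constructors $c:V\to s$ and contexts $X$ over $T_R$, such that
$$c^R(\mathbf a)[f]=c^R(\mathbf a[f]).\tag{C}$$

**Definition 3.5 (Morphism of Representations).** A *morphism* $m:R\to R'$ consists of a homomorphism $g:T_R\to T_{R'}$ and monotone maps $m:R(X)_t\to R'(gX)_{gt}$ such that
$$m(\eta(x))=\eta(x),\qquad m(a[f])=m(a)[mf],\qquad m(c^R(\mathbf a))=(gc)^{R'}(m\mathbf a).\tag{H}$$
Here $mf:gX\to R'(gY)$ is the substitution $x\mapsto m(f(x))$, and $m$ acts on tuples componentwise.

**Remark 3.6 (Comparison with the Thesis).** These are the definitions of [Ahr12a, Sects. 5.1–5.2], unfolded. We present a $T$-indexed family of variables as a set over $T$, using the equivalence $\mathsf{Set}^T\simeq\mathsf{Set}/T$. The retyping functor then becomes $X\mapsto gX$.

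- Every map out of a discrete preorder is monotone. Hence Def. 3.2 describes a monad relative to the discrete-preorder functor $\Delta^T$, in the sense of [ACU10].
- A module of degree $n$ is a family of modules indexed by $T^n$. The classic ones, built from fibres by derivation and finite products, are those given by shapes. Equation (C) says that $c^R$ is a morphism of modules.
- The components of a colax monad morphism over a retyping functor are maps out of coproducts. Def. 3.5 lists their restrictions to the summands.

## 4 Inequations

**Definition 4.1 (Classic Inequation).** A *classic inequation* $\alpha\le\gamma:U\to V$ of degree $n$ consists of a shape $V$ over $S(n)$ and the following data:

- for each representation $R$, context $X$ over $T_R$ and $\mathbf t\in T_R^n$, a set $U^R(X,\mathbf t)$ and two maps
$$\alpha^R,\gamma^R:U^R(X,\mathbf t)\to R^{V(\mathbf t)}(X),$$
where $V(\mathbf t)$ is $V$ evaluated at $\mathbf t$;
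- for each morphism $m:R\to R'$ over $g$, maps $U(m):U^R(X,\mathbf t)\to U^{R'}(gX,g\mathbf t)$ such that
$$m\circ\alpha^R=\alpha^{R'}\circ U(m),\qquad m\circ\gamma^R=\gamma^{R'}\circ U(m).\tag{N}$$

In [Ahr12a], $U$ is moreover a functor into modules, and $\alpha^R,\gamma^R$ commute with substitution. The proof below does not use these further conditions, so it covers every classic inequation of the thesis.

**Definition 4.2 (Model of a 2-Signature).** A representation $R$ *satisfies* $\alpha\le\gamma$ if $\alpha^R(y)\le\gamma^R(y)$ for all $X$, $\mathbf t$ and $y\in U^R(X,\mathbf t)$. Given a set $A$ of classic inequations, a *model* of the 2-signature $((S,\Sigma),A)$ is a representation that satisfies all of them. The models form a full subcategory of the category of representations.

**Example 4.3 (Ex. 2.4 continued).** For the beta rule, take $V=[([\,],2)]$ and $U^R(X,(s,t))=R(X+[s])_t\times R(X)_s$. The inequation is
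$$\mathrm{app}(\mathrm{abs}(b),a)\;\le\; b[f_a],$$
where $f_a$ sends the new variable to $a$ and each $x\in X$ to $\eta(x)$.

**Lemma 4.4 (Reflection of Inequations).** *Let $(m_k:P\to R_k)_{k\in K}$ be morphisms from a representation $P$ to models $R_k$. Suppose that, for all $a,b\in P(X)_t$, we have $a\le b$ whenever $m_k(a)\le m_k(b)$ for all $k$. Then $P$ is a model.*

*Proof.* Let $\alpha\le\gamma:U\to V$ belong to $A$, and let $y\in U^P(X,\mathbf t)$. By (N), for every $k$,
$$m_k(\alpha^P(y))=\alpha^{R_k}(U(m_k)(y))\le\gamma^{R_k}(U(m_k)(y))=m_k(\gamma^P(y)).$$
Now apply the hypothesis to each component of the tuples $\alpha^P(y)$ and $\gamma^P(y)$. ∎

## 5 Initiality for 2-Signatures

**Theorem 5.1 (Ahrens).** *Let $(S,\Sigma)$ be a typed signature and $A$ a set of classic inequations over it. Then $((S,\Sigma),A)$ has an initial model.*

*Proof.* Let $\mathcal M$ be the large set of all models. For $R\in\mathcal M$, let $g_R:\hat S\to T_R$ be the unique homomorphism. We form the product $W$ of all models, cut out a small part $P$, and show that $P$ is an initial model.

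*— The product of all models:*

For a context $X$ over $\hat S$ and $t\in\hat S$, put
$$W(X)_t:=\prod_{R\in\mathcal M}R(g_RX)_{g_Rt},$$
ordered coordinatewise. A substitution $f:X\to W(Y)$ has coordinates $f_R:g_RX\to R(g_RY)$, given by $f_R(x):=f(x)_R$. Define
$$\eta(x)_R:=\eta(x),\qquad a[f]_R:=a_R[f_R],\qquad c^W(\mathbf a)_R:=(g_Rc)^R(\mathbf a_R).\tag{1}$$
These operations are monotone in $a$ and $\mathbf a$. From (1) and (L) we get $(f;h)_R=f_R;h_R$ and $(f^u)_R=(f_R)^{g_Ru}$. Hence the $R$-th coordinate of any instance of (M) or (C) in $W$ is an instance of the same law in $R$.

Thus $W$ meets all the requirements on a representation over $\hat S$, except that the sets $W(X)_t$ need not be small.

*— The generated part $P$:*

Define subsets $P_d(X)_t\subseteq W(X)_t$, for all $X$ and $t$ simultaneously, by $P_0(X)_t:=\emptyset$ and
$$P_{d+1}(X)_t:=\{\eta(x)\mid x\in X_t\}\;\cup\;\{c^W(\mathbf a)\mid c:V\to t,\ \mathbf a\in P_d^V(X)\}.$$
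These sets increase with $d$. Let $P(X)_t$ be their union. Then $P$ contains the variables, and it is closed under the constructors because each has finitely many arguments.

The constructors over $\hat S$ form a small set. So each $P_d(X)_t$, and therefore $P(X)_t$, has small cardinality.

*— $P$ is closed under substitution:*

Let $\mathcal F$ be a collection of substitutions with values in $P$ that is closed under lifts. We claim that
$$a[f]\in P(Y)_t\qquad\text{for all }a\in P_d(X)_t\text{ and all }f:X\to P(Y)\text{ in }\mathcal F.\tag{2}$$
We use induction on $d$, for all $X,Y,t$ at once. The case $d=0$ is empty. Let $a\in P_{d+1}(X)_t$.

- If $a=\eta(x)$, then $a[f]=f(x)$, which lies in $P$.
- If $a=c^W(\mathbf a)$ with $\mathbf a\in P_d^V(X)$, then $a[f]=c^W((a_i[f^{u_i}])_i)$ by (C). Since $f^{u_i}\in\mathcal F$, each argument lies in $P$ by the induction hypothesis. Hence so does $a[f]$.

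First take for $\mathcal F$ the renamings. Then (2) shows that $P$ is closed under renaming. By (L), it follows that a lift of a $P$-valued substitution is again $P$-valued. We may therefore take for $\mathcal F$ all $P$-valued substitutions, and (2) shows that $P$ is closed under substitution.

*— $P$ satisfies $A$:*

The structure of $W$ now restricts to $P$. After identifying each $P(X)_t$ with a small set, we obtain a representation $P$. The projections
$$\pi_R:P\to R,\qquad a\mapsto a_R,$$
are morphisms over $g_R$: they are monotone, and the equations (H) for them are the definitions (1). By the definition of the order, they satisfy the hypothesis of Lemma 4.4. So $P$ is a model.

*— Initiality of $P$:*

Let $m:P\to R$ be any morphism to a model. Its map on sorts must be $g_R$. By (H), $m$ and $\pi_R$ agree on variables, and they agree on $c^P(\mathbf a)$ whenever they agree on the components of $\mathbf a$. By induction they agree on every $P_d$, so $m=\pi_R$. ∎

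**Remark 5.2 (about Size).** The large product is a notational convenience. Each element of $P$ is named by a formal expression built from variables and constructors. Two expressions name equal, or comparable, elements exactly when their values are equal, or comparable in the same direction, in every model. Thus $P(X)_t$ can be realized as a quotient of a small set of expressions. What we need from the foundations is to define a relation on a small set by quantifying over all models. The definition of the preorder in [Ahr12a] needs the same.

The theorem is now proved. We show next that this quotient identifies nothing, so that $P$ is the language described in the thesis.

**Proposition 5.3 (Description of the Initial Model).**

1. *Every element of $P$ is the value of exactly one well-sorted expression built from variables and constructors. Substitution in $P$ is the usual capture-avoiding substitution.*
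2. *The preorder of $P$ is the least one for which this structure is a model.*

*Proof.* We first record two facts about tuples. In any relative monad,
$$\mathbf a[\eta]=\mathbf a,\qquad \mathbf a[f][h]=\mathbf a[f;h].\tag{3}$$
Indeed, $\eta^u=\eta$ and $f^u;h^u=(f;h)^u$: by (M), both sides of the latter send an old variable $x$ to $f(x)[h;\eta\iota]$ and a new variable $z$ to $\eta(z)$. Secondly, by (L), a family of maps that preserves $\eta$ and substitution also preserves lifts, and hence substitution in tuples.

*— A model $Q$ that remembers the outermost constructor:*

Over $\hat S$, put
$$Q(X)_t:=X_t\;\sqcup\;\{\langle c,\mathbf a\rangle\mid c:V\to t,\ \mathbf a\in P^V(X)\}.$$
Define $e:Q\to P$ by $e(x):=\eta(x)$ and $e\langle c,\mathbf a\rangle:=c^P(\mathbf a)$. Let $q\le q'$ mean $e(q)\le e(q')$, and set
$$\eta(x):=x,\qquad x[f]:=f(x),\qquad \langle c,\mathbf a\rangle[f]:=\langle c,\mathbf a[ef]\rangle,\qquad c^Q(\mathbf q):=\langle c,e\mathbf q\rangle .$$
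The map $e$ preserves $\eta$ and the constructors by definition. It preserves substitution by (M) and (C) in $P$. Consequently the operations of $Q$ are monotone, and $e(f;h)=ef;eh$.

The laws (M) for $Q$ hold by definition on variables, and by (3) for $P$ on pairs $\langle c,\mathbf a\rangle$. The law (C) holds because
$$c^Q(\mathbf q)[f]=\langle c,(e\mathbf q)[ef]\rangle=\langle c,e(\mathbf q[f])\rangle=c^Q(\mathbf q[f]).$$
So $Q$ is a representation, and $e$ is a morphism that reflects the order. By Lemma 4.4, $Q$ is a model.

*— The terms are free:*

By initiality, $e\pi_Q=\mathrm{id}_P$. Therefore
$$\pi_Q(e(x))=x,\qquad \pi_Q(e\langle c,\mathbf a\rangle)=c^Q(\pi_Q\mathbf a)=\langle c,e\pi_Q\mathbf a\rangle=\langle c,\mathbf a\rangle ,$$
and $e$ is bijective. Thus an element of $P$ determines either its variable, or its outermost constructor together with the arguments. By induction on expressions, distinct expressions have distinct values. Every element is such a value, since $P=\bigcup_d P_d$. On expressions, the first law of (M), together with (C) and (L), is the usual recursive definition of substitution.

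*— The preorder is least:*

Let $P'$ be a model that differs from $P$ only in its preorders. The morphism $P\to P'$ preserves variables and constructors, so it is the identity on elements. Since it is monotone, the preorder of $P$ is contained in that of $P'$. ∎

**Remark 5.4 (Other Conditions on Models).** The proof of Thm. 5.1 uses only one property of $\mathcal M$. It must contain every representation $P$ that has a family of morphisms into members of $\mathcal M$ which is jointly injective and jointly order-reflecting on each $P(X)_t$. Any full subcategory of representations with this property therefore has an initial object.

For instance, we may also impose equations $\alpha=\gamma$ with classic codomain: in the proof of Lemma 4.4, replace $\le$ by $=$ and use injectivity. We may also require that $f\le f'$ pointwise implies $a[f]\le a[f']$, as for the reduction monads of [Ahr19]. This condition passes to $P$ because
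$$m_k(a[f])=m_k(a)[m_kf]\le m_k(a)[m_kf']=m_k(a[f']).$$

**Example 5.5 (Ex. 4.3 continued).** By Prop. 5.3, the initial model for the beta rule is the simply-typed lambda calculus with many-step beta reduction. The untyped lambda calculus with beta reduction is a model $R$ of the same 2-signature, over the one-element $S$-algebra. The projection $\pi_R$ erases types. In the same way, Ahrens' translation of PCF is the projection to the model of PCF that he constructs on the untyped lambda terms.

## 6 Conclusions and Further Work

We have obtained the initial model of a 2-signature in a single construction, which treats binding, change of sorts and reduction together. The existence proof defines neither substitution nor the initial morphism by recursion, and it proves no monad law by induction. Freeness of the syntax is a consequence of initiality.

The argument has not been machine-checked. The thesis formalizes its typed theorem only for PCF, and reports considerable effort spent on transport along equalities of sorts. It would be interesting to see how much of that effort the present proof saves in a type theory with impredicative propositions and quotients.
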